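# Every collapse model that obeys the Born rule is a limit of Bohmian mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collapse models and Bohmian mechanics give different accounts of why experiments have outcomes. Tilloy and Wiseman rewrote the collapse models driven by stationary Gaussian noise as Bohmian theories of a bath, and asked whether any consistent law for local beables escapes such a description. We determine how far the correspondence extends. Take any stochastic law for a wave function and its beables that obeys the Born rule at each single time, with statistics continuous in time and in the initial state. The noise may be non-Gaussian, may jump, may have memory, and may have temporal correlations that depend nonlinearly on the initial state. We prove that the system, coupled to a *single* Bohmian particle in three dimensions, reproduces this law to any accuracy, uniformly over compact sets of initial states. For finite-dimensional systems the Born rule is also necessary, so this characterizes the closure of the class of Bohmian theories. For noise that evolves by a differential equation, with invertible collapse maps, an exact rewriting exists if and only if the probability current is linear in the initial density matrix. We give a qubit model that fails this test and that no bath reproduces exactly.

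## 1 Introduction

Collapse models [2,3] and Bohmian mechanics [4] both remove the observer from the postulates of quantum theory. The former let noise drive the wave function towards localized states. The latter leaves the wave function alone and lets it steer a configuration. The two share a common structure [5], Markovian collapse dynamics can be dilated to unitary dynamics [6,7], and a Bohmian environment can approximate the Ghirardi–Rimini–Weber (GRW) model [8].

The closest link we know is due to Tilloy and Wiseman [1], who built on Ref. [9]. For Hermitian collapse operators and real stationary Gaussian noise, they showed that the collapsing state is exactly the state of the system conditioned on hidden variables of an oscillator bath. Many more stochastic wave-function models are now available, with general Gaussian [10,11], non-Gaussian [12] or Poissonian [13] noise. To our knowledge there is no criterion saying which models are Bohmian. Ref. [1] ends with a version of this question: do guiding laws exhaust the consistent laws for local beables?

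The difficulty lies in the correlations between different times. The Born rule leaves them largely free [14,15]. In a Bohmian theory they are fixed by the Hamiltonian, which must be chosen without knowledge of the initial state. We prove three results.

1. Every regular model obeying the single-time Born rule is a limit of Bohmian theories with one particle, an ordinary kinetic energy and the standard guiding equation. In finite dimension the Born rule is also necessary (Theorem 1).
2. Among models whose noise follows a differential equation, a simple condition on the current singles out those that are exactly Bohmian (Theorem 2). It requires neither Gaussianity, nor stationarity, nor Hermitian collapse operators.
3. Some consistent collapse models are not exactly Bohmian for any bath (Proposition 3). The limit in Theorem 1 is therefore unavoidable.

Two tools come from other fields. Generating polynomials in an unknown parameter by Lie brackets is the basic device of ensemble control [16,17]. Approximating measure-preserving maps by incompressible flows is familiar from fluid mechanics [18]. We prove the versions that we need.

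Section 2 explains the idea. Sections 3 and 4 define the two classes of theories, Sec. 5 compares them, and Sec. 6 discusses consequences and limitations. Two approximation lemmas are proved in the appendix.

## 2 A sketch of the construction

Put a particle on a torus with a constant wave function, next to a system in the state $\psi$. Couple them through $B\otimes u(x)\cdot\hat p$, where $B$ is an observable of the system and $u$ is a divergence-free field. The joint wave function does not change. The particle nevertheless moves, with velocity

$$
\dot x=\langle\psi|B|\psi\rangle\,u(x).\tag{1}
$$

Run two such motions forwards and then backwards. The residual displacement is proportional to $\langle B\rangle\langle B'\rangle$, which is quadratic in the density matrix. Iterating gives every polynomial, and then every continuous function of $\psi$. One Hamiltonian can thus rearrange the particle's positions in an essentially arbitrary $\psi$-dependent way.

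To imitate a model, we cut time into short steps. During each step, we entangle the particle with the system so that the conditional state has the distribution prescribed by the model. Between steps, we quickly undo the entanglement, rearrange the positions, and entangle again. The rearrangements supply the correlations between times. A third coordinate of the particle, which never moves, staggers these brief operations, so that any given time is unlikely to fall within one.

## 3 Collapse models

### 3.1 General models

We set $\hbar=1$. The system has a separable Hilbert space $\mathcal H$. States are unit vectors up to a phase, and $[\phi]$ is the state defined by $\phi\ne0$. We use the metric $d(\psi,\chi)=(1-|\langle\psi|\chi\rangle|^2)^{1/2}$. The beables $z$, such as flashes or noise records, lie in a complete separable metric space $Z$ with metric $d_Z\le1$. For pairs $Y=(z,\psi)$, we write $d$ for the larger of the two distances.

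A *model* assigns to each initial state $\psi$ the law of a process $Y_t=(z_t,\psi_t)$, $0\le t\le T$, whose paths are right-continuous with left limits.

Given a probability space $(\Omega,\mu)$, a measurable $g:\Omega\to Z$ and a nonzero $\Psi\in L^2(\Omega,\mu;\mathcal H)$, let $\mathrm{Born}(\Psi,g)$ be the law of $(g(\omega),[\Psi(\omega)])$ when $\omega$ has density proportional to $\|\Psi(\omega)\|^2$. We use two hypotheses.

**(B) Single-time Born rule.** For each $t$ there are $(\Omega,\mu,g)$ and a linear isometry $\mathsf K:\mathcal H\to L^2(\Omega,\mu;\mathcal H)$ such that $Y_t$ has law $\mathrm{Born}(\mathsf K\psi,g)$ for every $\psi$.

**(R) Regularity on a compact set $C$ of states.** For each $n$, the law of $(Y_{t_1},\dots,Y_{t_n})$ is weakly continuous in $(\psi,t_1,\dots,t_n)\in C\times[0,T]^n$.

Condition (B) is the usual recipe for a collapse model: solve a linear equation, normalize, and weight the noise by the squared norm. It holds by construction for GRW, for continuous spontaneous localization and for the models of Ref. [1]. It imposes no relation between different times. Condition (R) holds, for instance, if the model can be realized so that $Y_t$ is continuous in probability in $(\psi,t)$.

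For laws of tuples $(Y_0,\dots,Y_n)$ we use the distance

$$
W=\min_{\text{couplings}}\ \max_k\ \mathbb E\,d(Y_k,Y_k').\tag{2}
$$

It is a metric by the gluing of couplings, and it is convex under mixtures. It is equivalent to the Kantorovich distance, so it metrizes weak convergence.

### 3.2 Transport models

Exact results will concern a narrower class. Let $Q$ be a flat torus or a separable Banach space, with a probability measure $\mu$ of full support. At each time, fix finitely many independent directions $e_\alpha(t)$, with derivatives $\partial_\alpha$. Assume that $\int\partial_\alpha f\,d\mu=-\int\beta_\alpha f\,d\mu$ on test functions, for smooth real $\beta_\alpha$. Write

$$
\operatorname{div}j=\sum_\alpha(\partial_\alpha+\beta_\alpha)j_\alpha .
$$

A *transport model* has a noise $z_t\in Q$, smooth operators $K_t(z)$ with $K_0=1$, and smooth velocities $v^\psi_\alpha$, such that

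$$
\psi_t=[K_t(z_t)\psi],\qquad \dot z_t=\sum_\alpha v_\alpha^\psi(t,z_t)\,e_\alpha(t).\tag{3}
$$

We require that $z_t$ have density $\rho_t^\psi=\|K_t\psi\|^2$, with $\partial_t\rho^\psi+\operatorname{div}(\rho^\psi v^\psi)=0$. The dependence of $v^\psi$ on $\psi$ is unrestricted.

The colored-noise models of Ref. [1] have this form. There $z_t$ is the whole redefined noise history $w^{[t]}$, and $\mu$ is Gaussian with covariance $D$. The directions are $e_\alpha(t)=D_{\alpha\,\cdot}(t,\cdot)$, so that $\beta_\alpha=-w_\alpha(t)$. The velocities are $v_\alpha=2\sqrt\gamma\,\langle\psi_t|A_\alpha|\psi_t\rangle$, where $A_\alpha$ are the collapse operators.

## 4 Bohmian mechanics

### 4.1 Theories of a bath

Take a space $(Q,\mu,e_\alpha)$ as above, now as the configuration space of a bath. The operators $\hat p_\alpha=-i(\partial_\alpha+\beta_\alpha/2)$ are symmetric. We consider

$$
H=\sum_\alpha\Big(\frac{\hat p_\alpha^2}{2m}+\frac12\{B_\alpha,\hat p_\alpha\}\Big)+V,\qquad 0<m\le\infty,\tag{4}
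$$

where $B_\alpha(t,q)$ and $V(t,q)$ are Hermitian operators on $\mathcal H$. The initial state is $\psi\otimes\phi$. Neither $\phi$ nor $H$ depends on $\psi$, so $\Psi_t(q)=K(t,q)\psi$ with $i\partial_tK=HK$. With $\operatorname{Re}M=(M+M^\dagger)/2$, the density and current operators are

$$
R=K^\dagger K,\qquad J_\alpha=\operatorname{Re}\big[K^\dagger(\hat p_\alpha/m+B_\alpha)K\big].\tag{5}
$$

The configuration starts in quantum equilibrium and follows the standard guiding equation

$$
\dot X_t=\sum_\alpha\frac{\langle\psi|J_\alpha|\psi\rangle}{\langle\psi|R|\psi\rangle}\,e_\alpha .\tag{6}
$$

A *read-out* is a measurable map $g(t,q)\in Z$ independent of $\psi$. The output of the theory is

$$
Y^{\rm B}_t=\big(g(t,X_t),[\Psi_t(X_t)]\big).
$$

For noncompact $Q$ we treat (4) as a differential expression. A Bohmian theory is then understood to include a smooth solution $K$ and equivariant trajectories. This class contains the theories of Ref. [1], whose linear equation is exactly (4) with $m=\infty$, $B_\alpha=2\sqrt\gamma A_\alpha$ and $V=H_{\rm sys}$.

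Theorem 1 will need only the torus $\mathbb T^3$, with uniform $\mu$, finite $m$ and bounded smooth coefficients. Setting $\mathbf A=-m\mathbf B$ and $U=V-m\mathbf B^2/2$ gives the familiar form

$$
H=\frac1{2m}\big(-i\nabla-\mathbf A(t,q)\big)^2+U(t,q).\tag{7}
$$

This operator is self-adjoint on the Sobolev space $H^2$ and bounded below. Our wave functions will be smooth and free of nodes, so the trajectories exist globally and are unique.

### 4.2 Which currents can occur

**Lemma 1.** *Let $K(t,q)$ be smooth with smooth inverse, and let $J_\alpha$ be smooth and Hermitian, with*

$$
\partial_t(K^\dagger K)+\operatorname{div}J=0.\tag{8}
$$

*For every $m$, there is a Hamiltonian (4) with $i\partial_tK=HK$ whose current operators are $J_\alpha$.*

*Proof.* The Hermitian operators

$$
B_\alpha=(K^\dagger)^{-1}\Big[J_\alpha-\tfrac1m\operatorname{Re}(K^\dagger\hat p_\alpha K)\Big]K^{-1}
$$

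give the required current in (5). Let $H_0$ be (4) without $V$, and define $V=(i\partial_tK-H_0K)K^{-1}$. It remains to check that $V$ is Hermitian.

For operator fields $F,G$ we have

$$
F^\dagger\hat p_\alpha G-(\hat p_\alpha F)^\dagger G=-i(\partial_\alpha+\beta_\alpha)(F^\dagger G).
$$

Apply this to the pairs $(K,\hat p_\alpha K)$ and $(\hat p_\alpha K,K)$ for the kinetic term, and to $(K,B_\alpha K)$ and $(B_\alpha K,K)$ for the coupling. The result is $K^\dagger H_0K-(H_0K)^\dagger K=-i\operatorname{div}J$. Hence

$$
K^\dagger(V-V^\dagger)K=i\partial_tR+i\operatorname{div}J=0.\qquad∎
$$

There is also a constraint, closely related to the interpretation of Bohmian velocities as weak values [19]. Write $P_\psi=|\psi\rangle\langle\psi|$.

**Lemma 2.** *In a Bohmian theory, let $u(t,q)$ be $C^1$ on an open set, and let $h$ be measurable and vanish outside that set. Define*

$$
\Phi(\psi)=\mathbb E_\psi\Big[h(t,X_t)\,\frac{d}{dt}u(t,X_t)\Big].
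$$

*If a finite real combination $\sum_lc_lP_{\psi_l}$ vanishes and each $\Phi(\psi_l)$ converges absolutely, then $\sum_lc_l\Phi(\psi_l)=0$.*

*Proof.* By equivariance and (6),

$$
\Phi(\psi)=\int h\,\Big\langle\psi\Big|\,(\partial_tu)R+\sum_\alpha(\partial_\alpha u)J_\alpha\Big|\psi\Big\rangle\,d\mu .
$$

Nodes contribute nothing, since both quadratic forms vanish there. The integrand is linear in $P_\psi$. ∎

## 5 Equivalence

### 5.1 Statements

**Theorem 1.** *Let a model satisfy (B), and (R) on a compact set $C$. For every $\varepsilon>0$ and $m<\infty$, there are a smooth Hamiltonian (7) on $\mathbb T^3$ and a read-out with the following property. For every $\psi\in C$, the Bohmian theory started from $\psi\otimes1$ at time $-\varepsilon$ can be coupled to the model so that*

$$
\sup_{0\le t\le T}\mathbb E\,d\big(Y_t,Y_t^{\rm B}\big)\le\varepsilon .\tag{9}
$$

*If $\psi_0=\psi$ and the law of $z_0$ does not depend on $\psi$, the theory can be started at time $0$.*

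*Conversely, let $\dim\mathcal H<\infty$. Suppose that a sequence of Bohmian theories, with arbitrary baths, has single-time laws converging weakly to those of a model for every $\psi$. Then the model satisfies (B).*

A single coupling serves for all times in (9). Thus all multi-time distributions converge, uniformly in $\psi\in C$.

**Theorem 2.** *Let $\dim\mathcal H<\infty$, and consider a transport model with invertible $K_t(z)$. The following are equivalent.*

*(a) Some Bohmian theory with a $C^1$ read-out reproduces the law of the process $z_t$ for every $\psi$.*

*(b) There are smooth Hermitian $J_\alpha(t,z)$ such that $\rho^\psi v^\psi_\alpha=\langle\psi|J_\alpha|\psi\rangle$ for every $\psi$.*

*(c) For every $m$, there is a Bohmian theory on the noise space itself with $X_t=z_t$ and $[\Psi_t(X_t)]=\psi_t$, trajectory by trajectory.*

*The implication (b)⇒(c) also holds in infinite dimension if $K$, $K^{-1}$ and $J$ are smooth in operator norm.*

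The models of Ref. [1] satisfy (b), with $J_\alpha=2\sqrt\gamma\,K^\dagger A_\alpha K$. For them no inversion is needed, because $B_\alpha$ and $V$ are given in advance.

### 5.2 Exact equivalence

Assume (b). The continuity equation holds for every $\psi$, so it gives the operator equation (8). Lemma 1 supplies a Hamiltonian for which (6) coincides with (3). This proves (c), and (c) implies (a).

Assume (a), and fix $t$, $\alpha$ and a point $z^*$. Choose a continuous linear functional $\ell$ with $\ell(e_{\alpha'}(t))=\delta_{\alpha\alpha'}$. On a torus, use a local lift. Suppose that $\sum_lc_lP_{\psi_l}=0$, and take a neighborhood of $z^*$ on which the finitely many functions $\rho^{\psi_l}v_\alpha^{\psi_l}$ are bounded. For bounded $f$ supported there,

$$
\mathbb E_{\psi_l}\big[f(z_t)\,\ell(\dot z_t)\big]=\int f\,\rho^{\psi_l}v^{\psi_l}_\alpha\,d\mu .
$$

Lemma 2, with $u=\ell\circ g$ and $h=f\circ g$, shows that $\sum_lc_l\rho^{\psi_l}v_\alpha^{\psi_l}=0$ almost everywhere in the neighborhood. By continuity and full support, this holds at $z^*$.

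Thus $\rho^\psi v_\alpha^\psi$ extends to a linear functional of $P_\psi$, which defines $J_\alpha$. It is smooth because finitely many projectors span the Hermitian matrices. This proves Theorem 2. ∎

### 5.3 A collapse model that is not Bohmian

We now use the freedom, stressed in Ref. [14], to add a divergence-free term to a current. Take a qubit, write $\sigma=\sigma_z$, and let $\mu$ be the standard Gaussian measure on $\mathbb R^2$. Set

$$
K_t(z)=\exp\Big[\tfrac t2(z_1+iz_2)\sigma-\tfrac{t^2}4\Big].
$$

With $s_t=\langle\psi_t|\sigma|\psi_t\rangle$ and $f=\langle\psi|\sigma|\psi\rangle^2$, let the noise evolve by

$$
\dot z_1=s_t+fz_2,\qquad \dot z_2=f\,(ts_t-z_1).\tag{10}
$$

This field is globally Lipschitz in $z$ on bounded time intervals and continuous in $\psi$, so (R) holds.

To check (B), let $\mathcal N$ be the standard normal density. The Born density with respect to Lebesgue measure is

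$$
\varrho_t(z)=\sum_\pm|\psi^\pm|^2\,\mathcal N(z_1\mp t)\,\mathcal N(z_2).
$$

It satisfies $\partial_t\varrho+\partial_1(s_t\varrho)=0$. The terms proportional to $f$ in (10) add the current $f(-\partial_2\varrho,\partial_1\varrho)$, which has no divergence. So $z_t$ has density $\varrho_t$. For large $t$ we have $z_1\approx\pm t$, and the qubit collapses to $|\pm\rangle$ with the Born probabilities.

**Proposition 3.** *No Bohmian theory reproduces the law of the process $\psi_t$ of this model for all $\psi$, on any interval $[0,T]$. No read-out of the noise is required in this statement.*

*Proof.* Suppose that one does, with solution $K'$. The states $|\pm\rangle$ are stationary in the model. Hence $K'$ is diagonal almost everywhere, and so everywhere: $K'=\operatorname{diag}(k_+,k_-)$.

When both components of $\psi$ are nonzero, define

$$
\zeta_t=\frac{\psi_t^+/\psi_t^-}{\psi^+/\psi^-},\qquad
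\Phi(\psi)=\mathbb E_\psi\big[\log|\zeta_t|\ \operatorname{Im}(\dot\zeta_t/\zeta_t)\big],
$$

for a fixed $0<t<T$. In the Bohmian theory, $\zeta_t=(k_+/k_-)(t,X_t)$ is a function of the configuration that does not depend on $\psi$. Lemma 2 therefore applies to $\Phi$.

In the model, $\zeta_t=e^{t(z_1+iz_2)}$. The expectation converges absolutely and equals

$$
\Phi(\psi)=\mathbb E[tz_1(z_2+t\dot z_2)]=t^2f\int z_1\,\partial_1\varrho\,d^2z=-t^2\langle\psi|\sigma|\psi\rangle^2 .
$$

Take one orthonormal basis with $\langle\sigma\rangle=\pm\frac12$ and another with $\langle\sigma\rangle=0$. Both pairs of projectors sum to the identity. The corresponding sums of $\Phi$ are $-t^2/2$ and $0$, contradicting Lemma 2. ∎

### 5.4 Elementary operations

We turn to Theorem 1. Write $q=(x,r)\in\mathbb T^2\times\mathbb T$, with all circles of length one.

A *protocol* consists of a smooth invertible $K(s,x)$ and smooth Hermitian $J_1(s,x,r)$, $J_2(s,x,r)$, for $0\le s\le1$, such that

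$$
\partial_sR+\partial_1J_1+\partial_2J_2=0 .
$$

Near both ends, $K$ is constant in $s$ and $J$ vanishes. The current along $r$ is zero, so $r$ is conserved.

For each $(\psi,r)$, Eq. (6) gives a diffeomorphism of $\mathbb T^2$ that carries the initial density to the final one. It is jointly continuous in $(\psi,r,x)$. Protocols can be reparametrized, reversed, and concatenated when their ends match.

The first lemma deals with one time.

**Lemma 3.** *Let $(\Omega,\mu,g,\mathsf K)$ be as in (B), let $C$ be compact, and let $\varepsilon>0$. There are an $r$-independent protocol leading from $1$ to some $K(x)$, and a step function $\tilde g(x_1)$, such that*

$$
W\big(\mathrm{Born}(K\psi,\tilde g),\,\mathrm{Born}(\mathsf K\psi,g)\big)\le\varepsilon\qquad\text{for all }\psi\in C.
$$

The second deals with correlations, for one known initial state. For smooth $h$ on $\mathbb T^2$, let $u_h=(\partial_2h,-\partial_1h)$. Its time-one flow $\exp(u_h)$ preserves area. We call a finite composition of such flows a *stirring*.

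**Lemma 4.** *Every probability measure on $(\mathbb T^2)^{n+1}$ with uniform marginals is a weak limit of laws of $(x,S_1x,\dots,S_nx)$, where $x$ is uniform and the $S_k$ are stirrings.*

Both lemmas are proved in the appendix.

### 5.5 Stirring as a function of an unknown state

Let $\Lambda=C\times\mathbb T$, with points $\lambda=(\psi,r)$. For smooth real $b$ and bounded Hermitian $B$, take $K=1$ and $J=b(r)B\,u_h(x)$, switched on and off smoothly. This protocol produces the family of maps

$$
\exp\big(b(r)\langle\psi|B|\psi\rangle\,u_h\big).\tag{11}
$$

Let $\mathcal G_0$ be the group generated by these families. Each of its elements is area-preserving and is produced by one protocol with $K=1$. Let $\mathcal G$ be its closure under uniform convergence on $\Lambda\times\mathbb T^2$. By compactness, $\mathcal G$ is closed under composition.

**Lemma 5.** *For every continuous $f:\Lambda\to\mathbb R$ and every smooth $h$, the family $\exp(f(\lambda)u_h)$ belongs to $\mathcal G$.*

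*Proof.* Let $\mathcal A$ be the set of continuous $f$ for which this holds for all $h$. It is a real vector space, because flows of the same field commute. It is uniformly closed, by continuous dependence of flows on parameters. It contains the coefficients in (11), which include the constants and separate the points of $\Lambda$. By the Stone–Weierstrass theorem, it suffices to show that $\mathcal A$ is closed under products.

Let $w,w'$ be fields of the form $f(\lambda)u_h$, or finite sums of such fields. All their $x$-derivatives are bounded uniformly in $\lambda$. Taylor's formula gives, uniformly on $\Lambda\times\mathbb T^2$ and with a suitable sign convention for the bracket,

$$
\begin{aligned}
e^{sw}e^{sw'}&=\mathrm{id}+s(w+w')+O(s^2),\\
e^{-\sqrt s\,w'}e^{-\sqrt s\,w}e^{\sqrt s\,w'}e^{\sqrt s\,w}&=\mathrm{id}+s[w,w']+O(s^{3/2}).
\end{aligned}
$$

Put $s=1/N$ and iterate $N$ times. Gronwall's estimate for Euler's method gives uniform convergence to $\exp(w+w')$ and $\exp[w,w']$.

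Now let $f,f'\in\mathcal A$. Since they do not depend on $x$,

$$
[fu_h,f'u_{h'}]=\pm ff'\,u_{\{h,h'\}},
$$

where $\{h,h'\}$ is the Poisson bracket. Hence $\exp(ff'u_{h''})\in\mathcal G$ whenever $h''$ is a finite sum of Poisson brackets.

The Fourier modes $E_k=e^{2\pi ik\cdot x}$ obey

$$
\{E_k,E_{l-k}\}=-4\pi^2(k_1l_2-k_2l_1)\,E_l .
$$

For $l\neq0$, choose $k$ not parallel to $l$. Taking real and imaginary parts shows that every real trigonometric polynomial of zero mean is a finite sum of brackets. Up to constants, which generate no motion, these polynomials are $C^2$-dense in the smooth functions. Thus $ff'\in\mathcal A$. ∎

### 5.6 Full equivalence

We construct a theory with error $15\varepsilon$, which suffices.

**Step 1: the time grid.** By (R), $\mathbb E_\psi\,d(Y_s,Y_t)$ is continuous on $C\times[0,T]^2$ and vanishes for $s=t$. Choose $\tau=T/n$ so that it is at most $\varepsilon$ whenever $|s-t|\le\tau$. Put $t_k=k\tau$, and let $\pi^\psi$ be the law of $(Y_{t_0},\dots,Y_{t_n})$.

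**Step 2: single times.** Apply Lemma 3 at each $t_k$. This gives a protocol $\mathcal D_k$, with final operator $K_k$, read-out $g_k$ and flow $F_k^\psi$. Define

$$
G_k^\psi(x)=\big(g_k(F_k^\psi x),\,[K_k(F_k^\psi x)\psi]\big).
$$

For uniform $x$, the law of $G_k^\psi(x)$ is within $\varepsilon$ of that of $Y_{t_k}$.

The function $g_k$ is continuous away from finitely many circles, and $F_k^\psi$ is a diffeomorphism. So for each $\psi$, the map $G_k$ is jointly continuous at $(\psi,x)$ for almost every $x$. By dominated convergence, (R) and compactness, there is a $\delta>0$ such that

$$
d(\psi,\psi')\le2\delta\ \Longrightarrow\ W(\pi^\psi,\pi^{\psi'})\le\varepsilon\ \text{ and }\ \max_k\int d\big(G^\psi_k,G_k^{\psi'}\big)\,dx\le\varepsilon .\tag{12}
$$

Choose $\psi^1,\dots,\psi^M\in C$ so that every point of $C$ is within $\delta$ of one of them.

**Step 3: correlations for each $\psi^j$.** Glue the single-time couplings to the model started from $\psi^j$. This gives uniformly distributed variables $x_0,\dots,x_n$ with

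$$
\mathbb E\,d\big(G_k^{\psi^j}(x_k),Y_{t_k}\big)\le\varepsilon\quad\text{for each }k.
$$

Apply Lemma 4 to their joint law. The maps $G_k^{\psi^j}$ are continuous almost everywhere, so the continuous mapping theorem gives stirrings $S_k^j$, with $S^j_0=\mathrm{id}$, such that

$$
W\Big(\mathrm{Law}\big(G_k^{\psi^j}(S_k^jx)\big)_{k},\ \pi^{\psi^j}\Big)\le2\varepsilon .\tag{13}
$$

**Step 4: selecting $j$.** No continuous function of $\psi$ need single out one index, so we randomize the choice using $r$. The radius $L(r)=\delta\,(1+2\operatorname{dist}(r,0))$ is continuous and uniformly distributed in $[\delta,2\delta]$. Put $\eta=\varepsilon\delta/M$ and

$$
\chi_j=\min\Big\{1,\ \frac{\big(L(r)-d(\psi,\psi^j)\big)_+}{\eta}\Big\},\qquad
\theta_j=\chi_j\prod_{l<j}(1-\chi_l).
$$

These functions are continuous on $\Lambda$. Given $\psi$, call $r$ *good* if no $j$ satisfies $0\le L(r)-d(\psi,\psi^j)<\eta$. The other values of $r$ have measure at most $\varepsilon$.

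For good $r$, every $\chi_j$ is $0$ or $1$, and at least one equals $1$. Hence exactly one $\theta_j$ equals $1$ and the others vanish. That index satisfies $d(\psi,\psi^j)\le2\delta$.

In each stirring $S_k^j$, replace every factor $\exp(u_h)$ by $\exp(\theta_j(\lambda)u_h)$. Compose the results over $j$, and call the outcome $S_k^\lambda$. By Lemma 5 this family belongs to $\mathcal G$. For good $r$, it equals the selected $S_k^j$.

**Step 5: realizable stirrings.** Approximate $S_k^\lambda$ uniformly by $\tilde S_k^\lambda\in\mathcal G_0$, with $\tilde S_0=\mathrm{id}$. For each of the finitely many maps $G=G_k^{\psi^j}$, almost-everywhere continuity gives

$$
\int\sup_{|y-x|\le\xi}d(G(x),G(y))\,dx\longrightarrow0\qquad(\xi\to0).
$$

Since $S_k^j$ preserves area, a close enough approximation ensures that, for all $\psi\in C$ and all good $r$,

$$
\int d\big(G_k^{\psi^j}(\tilde S_k^\lambda x),\,G_k^{\psi^j}(S_k^jx)\big)\,dx\le\varepsilon .\tag{14}
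$$

Now take $(x,r)$ uniform, and consider the tuple $\big(G_k^\psi(\tilde S_k^\lambda x)\big)_k$. For good $r$, replacing $G_k^\psi$ by $G_k^{\psi^j}$ costs at most $\varepsilon$, by (12) and preservation of area. Replacing $\tilde S^\lambda_k$ by $S_k^j$ costs another $\varepsilon$, by (14). The remaining values of $r$ cost $\varepsilon$.

The tuple is therefore within $3\varepsilon$ of a finite mixture of the laws in (13), with $d(\psi,\psi^j)\le2\delta$. Each of these is within $3\varepsilon$ of $\pi^\psi$. Thus

$$
W\Big(\mathrm{Law}\big(G_k^\psi(\tilde S_k^\lambda x)\big)_k,\ \pi^\psi\Big)\le6\varepsilon\qquad\text{for all }\psi\in C.\tag{15}
$$

**Step 6: the Hamiltonian.** Run $\mathcal D_0$ during $[-\varepsilon,0]$. If $\psi_0=\psi$ and the law of $z_0$ is independent of $\psi$, then $\mathcal D_0$ can be taken trivial and this stage omitted.

For $k\ge1$, the $k$-th *transition* concatenates three protocols: the reverse of $\mathcal D_{k-1}$, one producing $\tilde S_k\tilde S_{k-1}^{-1}$, and $\mathcal D_k$. After it, the particle that started at $x$ is at $F_k^\psi\tilde S_k^\lambda x$.

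Let $a(r)=\frac12\sin^2\pi r$ and $0<\kappa\le\frac12$. During $[t_{k-1},t_k]$, run this transition with

$$
s=\frac{t-t_{k-1}-\tau a(r)}{\tau\kappa},
$$

and divide its current by $\tau\kappa$. For $s\notin[0,1]$, hold $K$ fixed and set $J=0$. The resulting fields are smooth in $(t,x,r)$. They satisfy (8) on $\mathbb T^3$, because there is no current along $r$. Lemma 1 gives a Hamiltonian (7), and nothing in it depends on $\psi$. Use the read-out $g_{k-1}$ when $s<1$ and $g_k$ when $s\ge1$.

The variable $a(r)$ has a continuous distribution function. For small $\kappa$, the probability that $0<s<1$ is therefore at most $\varepsilon$ at every fixed time. Outside this event, $Y_t^{\rm B}$ equals $Y^{\rm B}_{t_{k-1}}$ or $Y^{\rm B}_{t_k}$, where

$$
Y_{t_k}^{\rm B}=G_k^\psi(\tilde S_k^\lambda x).
$$

Extend the coupling in (15) to the full processes, by sampling each conditionally on its values on the grid. For $t\in[t_{k-1},t_k]$,

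$$
\mathbb E\,d(Y_t,Y_t^{\rm B})\le\varepsilon+\sum_{l=k-1}^{k}\Big(\mathbb E\,d(Y_t,Y_{t_l})+\mathbb E\,d(Y_{t_l},Y^{\rm B}_{t_l})\Big)\le15\varepsilon .
$$

This proves the first part of Theorem 1.

### 5.7 Necessity of the Born rule

Let $N=\dim\mathcal H<\infty$ and fix $t$. Given a Bohmian theory, push the probability measure $N^{-1}\|K\|_{\rm HS}^2\,\mu$ forward by $q\mapsto(g(t,q),K/\|K\|_{\rm HS})$. This gives a measure $\nu$ on $Z\times\mathbb S$, where $\mathbb S$ is the compact Hilbert–Schmidt unit sphere. For bounded continuous $f$,

$$
\mathbb E_\psi f(Y_t^{\rm B})=N\int f(z,[\Gamma\psi])\,\|\Gamma\psi\|^2\,\nu(dz,d\Gamma).\tag{16}
$$

The integrand, set to zero where $\Gamma\psi=0$, is bounded and continuous.

The $Z$-marginal of $\nu$ is the average of the laws of the read-out over an orthonormal basis of initial states. Along the given sequence these laws converge, so the measures $\nu$ are tight. By Prokhorov's theorem a subsequence converges, and (16) holds for the limiting model.

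This is (B), with $\Omega=Z\times\mathbb S$ and $(\mathsf K\psi)(z,\Gamma)=\sqrt N\,\Gamma\psi$. Taking $f=1$ shows that $\mathsf K$ is an isometry. Theorem 1 is proved. ∎

### 5.8 Summary

The hypotheses are those of the statements cited.

| Property of the model | Bohmian counterpart |
|---|---|
| Born rule at each time, regular in $(\psi,t)$ | Limit of one-particle theories (Theorem 1) |
| Born rule fails, in finite dimension | Not a limit of theories with any bath (Theorem 1) |
| Transport model with current linear in $P_\psi$ | Exact rewriting, with the noise as configuration (Theorem 2) |
| Transport model with nonlinear current | No exact rewriting with a $C^1$ read-out (Theorem 2) |
| The qubit model (10) | Approximable, but not exact even for $\psi_t$ alone (Proposition 3) |

## 6 Discussion

### 6.1 Do guiding laws exhaust the possibilities?

Theorem 1 also applies to theories that specify only beables. Suppose that $z_t$ is regular and that its single-time law is $\langle\psi|E_t(\cdot)|\psi\rangle$, for a positive-operator-valued measure $E_t$. Naimark's theorem and the spectral theorem give an isometry $\mathsf U:\mathcal H\to L^2(Z\times\mathbb N,\mu)$ with $E_t(\Delta)=\mathsf U^\dagger1_{\Delta\times\mathbb N}\mathsf U$.

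Fix a unit vector $\chi$, and set $\mathsf K\psi=(\mathsf U\psi)\chi$ and $\psi_t\equiv\chi$. Then (B) holds, so the beable process is a limit of Bohmian read-outs. Whenever they are regular, this covers Nelson's diffusion [20], Bell's jump process [21] and the modified guiding equations of Refs. [14,15]. It also covers laws defined on whole histories at once, since we never assumed that the process is generated forward in time.

With consistency understood as the single-time Born rule, the question of Ref. [1] has a two-part answer. There are consistent laws that no guiding equation (6) reproduces exactly. But every regular consistent law is approximated by guiding equations, so no continuous functional of its multi-time distributions can separate it from all of them.

The nonlinearity in Lemma 5 gives no experimental access to $\psi$. At every instant the particle is Born distributed. The nonlinear information lies only in the relation between its positions at different times.

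### 6.2 What the approximation does not give

The supremum in (9) stands outside the expectation. Along each approximating trajectory, the conditional state briefly returns to its initial value during every transition. These excursions occupy a fraction $\kappa$ of the time, which is arbitrarily small. We have not shown that they can be removed for models with continuous paths.

We also give no bound on the strength of the fields, and the Hamiltonians are not proposed as laws of nature. Theorem 1 shows that admitting *some* approximate Bohmian description places no constraint on temporal correlations. The value of a particular rewriting, such as that of Ref. [1], lies in its exactness and simplicity.

### 6.3 Time dependence and positive energy

Our Hamiltonians depend on time. In Ref. [1], the bath energy is unbounded below and the hidden variables rotate. For exact rewritings valid at all times, some such feature is unavoidable.

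Consider a qubit and a bath with a fixed configuration space. Let the joint Hamiltonian be time independent and, after a shift, nonnegative. In equilibrium, the mean residual coherence of the conditional state is

$$
c(t)=\mathbb E\,|\psi_t^+\psi_t^-|=\int|\Psi_t^+\Psi_t^-|\,d\mu .
$$

Suppose that $c(0)>0$, and choose a unimodular function $\vartheta(q)$ so that $F(t)=\int\vartheta\,\Psi_t^+\Psi_t^-\,d\mu$ has $F(0)=c(0)$. Then $F$ is nonzero, bounded and analytic in the lower half-plane, and continuous up to the real axis, where $|F|\le c\le\frac12$. The boundary values of such a function have $\log|F(t)|/(1+t^2)$ integrable [22]. Hence

$$
\int_0^\infty\frac{\log c(t)}{1+t^2}\,dt>-\infty .\tag{17}
$$

This is Khalfin's argument [23], applied to a product of amplitudes.

For the model of Ref. [1] with $H_{\rm sys}=0$ and $A=\sigma_z$, the linear solution is

$$
\phi_t^\pm=\psi^\pm\exp\Big(\pm\sqrt\gamma\int_0^tw-\gamma\int_0^t\!\!\int_0^tD\Big),
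$$

so that $c(t)=c(0)\exp(-2\gamma\int_0^t\int_0^tD)$. If the stationary kernel $D$ is integrable with positive integral, this violates (17). Exponential collapse thus cannot come from a static Hamiltonian bounded below with fixed configuration variables, even though exponential decoherence can [24].

## Appendix: two approximation lemmas

### Proof of Lemma 3

We first record a stability estimate. For unit vectors $\Psi,\Psi'\in L^2(\mu;\mathcal H)$,

$$
W\big(\mathrm{Born}(\Psi,g),\mathrm{Born}(\Psi',g)\big)\le2\|\Psi-\Psi'\| .\tag{18}
$$

To see this, couple the two densities maximally. By Cauchy–Schwarz, the sampled points differ with probability at most $\|\Psi-\Psi'\|$. When they agree, use

$$
\|\Psi(\omega)\|\,d\big([\Psi(\omega)],[\Psi'(\omega)]\big)\le\|\Psi(\omega)-\Psi'(\omega)\|
$$

and Cauchy–Schwarz again. If $\Psi'$ is not normalized, (18) holds with $4$ in place of $2$.

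Next, approximate $g$ pointwise by finite-valued maps $g'$. The cost $\int d_Z(g,g')\|\Psi\|^2d\mu$ tends to zero for each $\Psi$ and is uniformly Lipschitz on the unit sphere. It therefore tends to zero uniformly for $\Psi=\mathsf K\psi$, $\psi\in C$. We may thus assume that $g$ takes finitely many values.

Fix a small $\xi>0$. All constants in $O(\xi)$ below are absolute. Choose a finite-rank projector $\Pi$ with $\|\psi-\Pi\psi\|\le\xi$ on $C$. The map $\mathsf K\Pi$ is given by a square-integrable function from $\Omega$ to the Hilbert–Schmidt operators. Approximate it in $L^2$, within $\xi$, by a simple function with finite-rank values $L_a=L_a\Pi$. Refine its partition so that $g$ is constant on each cell, and let $p_a>0$ be the probabilities of the cells. Choose a finite-rank projector $\Pi'\ge\Pi$ whose range contains those of all the $L_a$.

On half of the circle, place disjoint intervals of lengths $p_a/2$. On the $a$-th interval, let $\tilde g$ take the corresponding value of $g$, and set

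$$
L(x_1)=\sqrt2\,L_a+(1-\Pi').
$$

On the other half, let $\tilde g$ be any constant and set $L=\sqrt2(\Pi'-\Pi)+(1-\Pi')$. Then $\int L^\dagger L\,dx_1=1+O(\xi)$. Moreover, $L\Pi\psi$ has the same Born law as the simple function applied to $\psi$. By (18), $\mathrm{Born}(L\psi,\tilde g)$ is within $O(\xi)$ of the target, uniformly on $C$.

Perturb the finitely many values of $L$ so that they are invertible on the range of $\Pi'$, and write them as $e^{M_a}$. Multiply each $M_a$ by a smooth cutoff with values in $[0,1]$, supported in its interval and equal to $1$ on nearly all of it. The sum is a smooth periodic $M(x_1)$, and we can arrange that $\int\|e^M-L\|^2dx_1\le\xi^2$. Define

$$
N_s=\int e^{sM^\dagger}e^{sM}dx_1,\qquad K(s,x)=e^{sM(x_1)}N_s^{-1/2},
$$

$$
J_1=-\int_0^{x_1}\partial_sR\,dx_1',\qquad J_2=0 .
$$

We have $K(0,x)=1$ and $\int R\,dx_1=1$. Hence $J_1$ is smooth and periodic, and the continuity equation holds. Reparametrizing $s$ near its ends gives a protocol. Finally, $N_1=1+O(\xi)$, so $K(1,\cdot)\psi$ is within $O(\xi)$ of $L\psi$. Estimate (18) completes the proof. ∎

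### Proof of Lemma 4

Divide $\mathbb T^2$ into $N^2$ equal squares. The given measure assigns masses to the products of $n+1$ squares. These masses lie in the polytope of nonnegative arrays with uniform marginals. This polytope is defined by rational constraints, so its rational points are dense. Approximate the masses by such a point, written as $c(i_0,\dots,i_n)/N'^2$ with integer $c$ and with $N'$ a multiple of $N$.

Make a list of $N'^2$ entries containing each tuple $(i_0,\dots,i_n)$ exactly $c(i_0,\dots,i_n)$ times. Subdivide the torus into $N'^2$ fine squares. Because the marginals are uniform, for each $k$ there is a bijection $b_k$ from the list to the fine squares that sends each entry into its coarse square $i_k$. The permutations $b_kb_0^{-1}$ then reproduce the rational masses exactly.

Since $N$ is arbitrary, it remains to implement a permutation of squares by a stirring, outside a set of arbitrarily small area. Exchanges of adjacent squares generate all permutations. Errors add under composition of area-preserving maps, so one exchange suffices.

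Center coordinates on the rectangle formed by the two squares, and call its half-sides $l_1,l_2$. For a large integer $p$, set

$$
\varphi=(x_1/l_1)^{2p}+(x_2/l_2)^{2p}.
$$

The region $\varphi<1$, of area $a_0$, fills nearly all of the rectangle. The area enclosed by the level curve through $x$ is $a(x)=a_0\varphi^{1/p}$, which is smooth for $x\ne0$.

The period of a planar Hamiltonian flow is the derivative of the enclosed area with respect to the energy. The flow of $u_a$ therefore has period one on every level curve. It commutes with $x\mapsto-x$, so at time one half it equals this reflection.

Take $h=F(a)$, where $F'$ is smooth, compactly supported in $(0,a_0)$, and equal to $\frac12$ on nearly all of that interval. Then $h$ is constant near the center and near the boundary of the rectangle, so it extends smoothly to the torus. The map $\exp(u_h)$ is the identity outside the rectangle and equals $x\mapsto-x$ on nearly all of it. It exchanges the two squares, up to arbitrarily small area. ∎
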